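\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Chebyshev Quadrature for Jacobi Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Jacobi weights for which Chebyshev's equal-weight quadrature formula has real nodes for infinitely many $n$, settling in particular the ultraspherical case left open by F\"orster. The parameters fill five line segments. For each of these weights the formula exists for every $n$, with distinct nodes inside the interval.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

The simplest way to approximate an integral is to average values of the integrand. Given a weight function $W$ on $[-1,1]$ with total mass $1$, Chebyshev \cite{Che74} asked for nodes $\xi_1,\dots,\xi_n$ such that
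\begin{equation}\label{rule}
\int_{-1}^1 f(x)W(x)\,dx=\frac1n\sum_{i=1}^n f(\xi_i)
\end{equation}
for all polynomials $f$ of degree at most $n$. These conditions determine the nodes as complex numbers, and the difficulty is to decide whether they are real. The best-known result is that of Bernstein \cite{Ber37}, who proved that for the constant weight they are not all real once $n\geq10$.

We say that \eqref{rule} has \emph{degree} $d$ if it holds for all polynomials of degree at most $d$. The weight has \emph{property T} if, for every $n$, the $n$ nodes of the formula of degree $n$ are distinct and lie in $(-1,1)$. The classical example is $(1-x^2)^{-1/2}$. Ullman \cite{Ull66} found the first other examples, and more were given in \cite{BS84,For87,Xu89}. In this paper we decide the question for the Jacobi weights
\[W(x)=\text{const}\cdot(1-x)^\alpha(1+x)^\beta,\qquad \alpha,\beta>-1.\]
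By symmetry we assume throughout that $\beta\leq\alpha$.

For $\alpha>-\frac12$, Bernstein's method shows that the nodes are real for only finitely many $n$; see the survey of Gautschi \cite{Gau76}. F\"orster took up the open case $\alpha=\beta<-\frac12$ and proved the following theorem.

\begin{theorem}[\cite{For86}]\label{Forster}
If $\alpha=\beta\leq-0.80056\ldots$, then no formula \eqref{rule} of degree $n>2$ has distinct nodes in $(-1,1)$.
\end{theorem}

\noindent For the remaining ultraspherical weights he gave numerical results. In the other direction, Kuijlaars \cite{Kui95a} used Faber polynomials to show that $n+2$ nodes suffice for degree $n$ if $\alpha\in\{\beta,-\frac12\}$ and $\beta$ is close enough to $-\frac12$. He returned to strongly singular measures in \cite{Kui95b}; we have not been able to consult that paper, and claim no priority for existence when $\beta$ is close to $-\frac12$. Gilboa and Peled \cite{GP17} proved that $O(n)$ nodes suffice for degree $n$ whenever $\alpha\leq-\frac12$.

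The answer involves two constants $\beta_1$ and $\beta_2$, each the unique root of an explicit equation given in Proposition \ref{Thresholds}. We prove that both lie in $(-0.69,-\frac23)$; numerically, $\beta_1$ is about $-0.677$. Let $\mathcal S$ be the set of pairs $(\alpha,\beta)$ satisfying one of the following conditions:
\begin{itemize}
\item $\alpha=\beta$ and $\beta_1\leq\beta\leq-\frac12$;
\item $\alpha=-\frac12$ and $\beta_1\leq\beta\leq-\frac12$;
\item $\alpha=-\frac23$ and $\beta_2\leq\beta\leq-\frac23$.
\end{itemize}
Together with their reflections in the diagonal, these are the five segments of the abstract. Our first result shows that on $\mathcal S$ the nodes interlace with the quantiles of the weight.

\begin{theorem}\label{Existence}
If $(\alpha,\beta)\in\mathcal S$, then $W$ has property T. More precisely, for every $n\geq1$, if $[-1,1]$ is cut into $n$ intervals of mass $\frac1n$, then the interior of each contains exactly one node.
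\end{theorem}

Our second result is the converse. It remains true if we allow repeated nodes, nodes outside the interval, and a bounded loss of degree.

\begin{theorem}\label{Nonexistence}
Let $-1<\beta\leq\alpha$ with $(\alpha,\beta)\notin\mathcal S$, and fix an integer $r\geq0$. Then there are only finitely many $n$ for which a formula \eqref{rule} with real nodes has degree $n-r$.
\end{theorem}

Thus a Jacobi weight admits Chebyshev quadrature either for all $n$ or for only finitely many $n$. For $(1-x^2)^\beta$, the first alternative holds exactly when $\beta_1\leq\beta\leq-\frac12$. The case $r=2$ shows that $\beta_1$ is also the exact limit of the range in the result of \cite{Kui95a}. We do not determine the largest admissible $n$ in Theorem \ref{Nonexistence}.

\section{Background}\label{Background}

We move the weight to $[0,1]$ and put $p=\beta+1$ and $q=\alpha+1$, so that $0<p\leq q$. Write
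\[\kappa=1-p-q,\qquad B=\frac{\Gamma(p)\Gamma(q)}{\Gamma(p+q)},\qquad w(z)=\frac{z^{p-1}(1-z)^{q-1}}{B},\]
with principal branches, and let $\mu$ be the measure $w(t)\,dt$ on $[0,1]$. Define
\[U(z)=\int\log|z-t|\,d\mu(t),\qquad G(z)=\int\frac{d\mu(t)}{z-t},\]
and for $\im z>0$ let $L(z)=\int\log(z-t)\,d\mu(t)$. The function $U$ is continuous on $\mathbb C$. With $\psi=\Gamma'/\Gamma$ we have
\[U(0)=\psi(p)-\psi(p+q)\leq U(1)=\psi(q)-\psi(p+q).\]

The function $\Phi=e^L$ extends analytically to $\mathbb C\setminus[0,1]$. The polynomial part $F_n$ of $\Phi^n$ at infinity is the $n$th Faber polynomial. Its connection with \eqref{rule} is well known (see \cite{Kui95a,LW18}). If $P(z)=\prod(z-\xi_i)$, then
\[\log\frac{P(z)}{\Phi(z)^n}=\sum_{k\geq1}\frac1{kz^k}\Big(n\int t^k\,d\mu-\sum_i\xi_i^k\Big).\]
Hence the complex numbers $\xi_i$ give a formula of degree $n-r$ for $\mu$ if and only if
\begin{equation}\label{faber}
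\deg(P-F_n)<r.
\end{equation}
For $r=0$ this means that $P=F_n$.

For the rest of this section and in Section \ref{Potential} we assume that $q<\frac12$. Let $\mathcal D$ be the plane cut along $(-\infty,0]$ and $[1,\infty)$, and let $\overline{\mathcal D}$ be $\mathcal D$ with both edges of each cut attached. Thus $\overline{\mathcal D}$ is topologically a closed strip, with a left and a right boundary curve. Put
\[\theta(z)=\pi\int_z^1w(t)\,dt,\]
which is bounded on $\mathcal D$ because $\kappa>0$. On $(0,1)$ the boundary values of $L$ are $U+i\theta$. Therefore $L$ continues analytically to $\mathcal D$, and continuously to $\overline{\mathcal D}$. We write $u=\re L$. In the upper half-plane $u=U$, while in the lower half-plane
\begin{equation}\label{continue}
L(z)=\overline{L(\bar z)}+2i\theta(z),\qquad u=U-2\im\theta,\qquad L'=G-2\pi iw.
\end{equation}
In particular $u\to+\infty$ at both ends of the strip.

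Set $h=L'/w$. Since $(t(1-t)w)'=(p-(p+q)t)w$, integration by parts gives $(z(1-z)G)'-(p-(p+q)z)G=-\kappa$. Equivalently,
\begin{equation}\label{hprime}
h'(z)=-\kappa B\,z^{-p}(1-z)^{-q}.
\end{equation}
We have $\im h=-\pi$ on $(0,1)$. On the upper edges of the left and right cuts, $\arg h$ equals $-\pi p$ and $-\pi(1-q)$ respectively. It follows that
\begin{equation}\label{hends}
h(0)=\pi\cot\pi p-\pi i,\qquad h(1)=-\pi\cot\pi q-\pi i.
\end{equation}
By the Schwarz--Christoffel formula, $h$ maps the upper half-plane conformally onto
\[\{h:-\pi(1-q)<\arg h<-\pi p,\ \im h<-\pi\},\]
and the lower half-plane onto the reflection of this region in the line $\im h=-\pi$. The first region contains $-2\pi i$, so the second contains $0$. Thus $L'$ has exactly one zero $z_*$ in $\mathcal D$. This zero is simple and lies in the lower half-plane. We define
\begin{equation}\label{deltadef}
\sigma=u(z_*),\qquad\delta(p,q)=U(0)-\sigma.
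\end{equation}

Next we describe $L$ on the lower edge of the left cut. For $t\geq0$ let
\[V(t)=U(-t)-U(0),\qquad\lambda(t)=\frac\pi B\int_0^t\tau^{p-1}(1+\tau)^{q-1}\,d\tau.\]
Then \eqref{continue} gives
\begin{equation}\label{edge}
L(-t-i0)=U(0)+V-2\lambda\sin\pi p+i(\pi-2\lambda\cos\pi p).
\end{equation}
The derivative $\eta=dV/d\lambda$ equals $|h(-t+i0)|/\pi$, so
\begin{equation}\label{eta}
\eta(t)=\frac1{\sin\pi p}+\frac{\kappa B}\pi\int_0^t\tau^{-p}(1+\tau)^{-q}\,d\tau.
\end{equation}
Let $\tilde V,\tilde\lambda,\tilde\eta$ be the same functions with $p$ and $q$ exchanged. Then
\begin{equation}\label{edge1}
L(1+t-i0)=U(1)+\tilde V-2\tilde\lambda\sin\pi q+2i\tilde\lambda\cos\pi q.
\end{equation}
The functions $\eta$ and $\tilde\eta$ are increasing, and on the upper edges $u$ increases away from $[0,1]$. Hence \emph{along each boundary curve of $\overline{\mathcal D}$, the function $u$ decreases strictly to a minimum and then increases strictly.} We call this property unimodality.

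Now fix $x\in(0,1)$. By Cauchy's formula and symmetry in the real axis, $F_n(x)$ is $\frac1\pi\im\int e^{nL(z)}(z-x)^{-1}dz$, taken along an arc from $1$ to $0$ in the upper half-plane. We push this arc down to a path $\mathcal C$ from $1$ to $0$ in the lower half of $\overline{\mathcal D}$. The residue at $x$ gives
\begin{equation}\label{main}
F_n(x)=2e^{nU(x)}\cos n\theta(x)+\frac1\pi\im\int_{\mathcal C}\frac{e^{nL(z)}}{z-x}\,dz.
\end{equation}
For an arbitrary path from $1$ to $0$ in $\overline{\mathcal D}\setminus\{x\}$, the same formula holds with the first term multiplied by an integer independent of $n$.

To prove Theorem \ref{Existence}, we show that the cosine in \eqref{main} dominates at its $n+1$ extrema. This way of locating zeros was used for modular forms by Rankin and Swinnerton-Dyer \cite{RSD70}. Asai, Kaneko and Ninomiya \cite{AKN97} applied it to the Faber polynomials of the $j$-function, and Duke and Jenkins \cite{DJ08} obtained the cosine by moving a contour, as we do.

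Near $x=0$ the amplitude of the cosine is only about $e^{nU(0)}$. Two points can contribute more than this to the integral: the saddle point $z_*$ and the endpoint $1$. The saddle point does so when $\delta<0$. The endpoint does so when $p<q$, unless the factor $\sin(\pi/q)$ in its contribution vanishes. These two obstructions yield Theorem \ref{Nonexistence} and explain the shape of $\mathcal S$.

\section{Estimates for the Logarithmic Potential}\label{Potential}

In this section we define $\beta_1$ and $\beta_2$ and construct the contours that we need. Apart from values of elementary functions, we use only the following numerical values:
\begin{gather*}
\frac{\Gamma(1/3)^2}{\Gamma(2/3)}=5.2999\ldots,\qquad\frac{\Gamma(0.31)^2}{\Gamma(0.62)}=5.781\ldots,\qquad\frac{\sqrt\pi\,\Gamma(0.822)}{\Gamma(0.322)}=0.7277\ldots,\\
\psi(\tfrac12)-\psi(\tfrac13)=1.1685\ldots,\qquad\psi(\tfrac13)-\psi(0.31)=0.2516\ldots.
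\end{gather*}

\begin{lemma}\label{Pass}
There is a polygonal path joining the two boundary curves of $\overline{\mathcal D}$ that crosses $z_*$ in the direction of steepest descent and satisfies $u<\sigma$ at all its other points.
\end{lemma}

\begin{proof}
Near $z_*$, the set $\{u<\sigma\}\subset\overline{\mathcal D}$ consists of two opposite sectors. If they belonged to the same component, there would be a Jordan curve in $\mathcal D$ through $z_*$ on which $u\leq\sigma$ and which encloses points where $u>\sigma$. This contradicts the maximum principle. The two components are bounded, so by the minimum principle each meets the boundary. By unimodality they cannot meet the same boundary curve.
\end{proof}

We use elliptic coordinates
\[z=\sin^2\frac{\phi-iv}2,\qquad0\leq\phi\leq\pi,\]
in which $dz=\sqrt{z(1-z)}\,d(\phi-iv)$. For fixed $v>0$ we obtain the lower half $\mathcal E_a$ of an ellipse, with ends $-a$ and $1+a$, where $a=\sinh^2\frac v2$. On $\mathcal E_a$, the numbers $|z|$ and $|1-z|$ lie in $[a,1+a]$ and have sum $1+2a$. The generating function of the Chebyshev polynomials $T_k$ gives, for $0\leq x\leq1$,
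\begin{equation}\label{cheb}
\frac{\sqrt{z(z-1)}}{z-x}=1+2\sum_{k\geq1}T_k(2x-1)\zeta^{-k},
\end{equation}
where $4z-2=\zeta+\zeta^{-1}$ and $|\zeta|=e^v$.

Suppose that $p=q$. On the line $\phi=\frac\pi2$, that is, $\re z=\frac12$, we may integrate \eqref{hprime} from $h(\frac12)=-\pi i$. We find that
\[h=-\frac{\pi i}A\,g(v),\qquad\frac{du}{dv}=-\frac{g(v)}{\cosh^\kappa v},\]
where
\[A=\frac{2^\kappa\pi}B=\frac{\sqrt\pi\,\Gamma(p+\frac12)}{\Gamma(p)},\qquad g(v)=A-\kappa\int_0^v\cosh^\kappa y\,dy.\]
Hence $z_*$ is the point of this line at which $u$ is least. Since $(2t-1)^2$ has the beta distribution with parameters $\frac12$ and $p$, the duplication formula for $\psi$ gives
\begin{equation}\label{middle}
U(\tfrac12)-U(0)=\tfrac12\big(\psi(\tfrac12)-\psi(p)\big).
\end{equation}
Consequently
\begin{equation}\label{deltasym}
\delta(p,p)=\int_0^\infty\frac{\max(g(v),0)}{\cosh^\kappa v}\,dv-\frac{\psi(\frac12)-\psi(p)}2.
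\end{equation}
The next lemma compares the general case with the symmetric one.

\begin{lemma}\label{Compare}
Let $s=\frac{p+q}2$. Then
\[\delta(p,q)\leq\delta(s,s)-\psi(s)+\psi(p),\qquad U(\tfrac12)-U(0)\geq\tfrac12\big(\psi(\tfrac12)-\psi(s)\big).\]
\end{lemma}

\begin{proof}
Let a subscript $s$ refer to the parameters $(s,s)$, and let $\re z=\frac12$. The even part of $w$ about $\frac12$ is a constant multiple of
\[w_s(t)\cosh\Big(\frac{q-p}2\log\frac t{1-t}\Big).\]
Both the second factor and $\log|z-t|$ are increasing functions of $|t-\frac12|$, so they are positively correlated. Thus $U(z)\geq U_s(z)$.

On the same line $|w|\leq w_s$, because $B\geq B_s$ by the log-convexity of $\Gamma$. So \eqref{continue} gives $u\geq u_s\geq\sigma_s$ on the whole line. The path of Lemma \ref{Pass} crosses this line, and hence $\sigma\geq\sigma_s$. Both claims now follow from \eqref{middle} and $U(0)=U_s(0)-\psi(s)+\psi(p)$.
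\end{proof}

In the range $0.31\leq p\leq q\leq\frac13$ we have
\begin{equation}\label{ranges}
\tfrac13\leq\kappa\leq0.38,\qquad5.299<B<5.782,\qquad\kappa B<2.2.
\end{equation}
These bounds are enough to locate the saddle point.

\begin{lemma}\label{Locate}
If $0.31\leq p\leq q\leq\frac13$, then $z_*\in\mathcal E_a$ with $\frac12<a<\frac32$, and $|z_*|>1$.
\end{lemma}

\begin{proof}
Join $z_*$ to $(0,1)$ along a curve of constant $\phi$. Along it $\im h$ changes by $\pi$, so
\[\pi\leq\kappa B\int|z|^{\frac12-p}|1-z|^{\frac12-q}\,dv\leq2.2\int\cosh\frac v2\,dv=4.4\sqrt a.\]
Thus $a>\frac12$.

Suppose that $a\geq\frac32$, so that $e^v>7.87$. Integrate \eqref{cheb} against $\mu$. Since $|\int T_1(2x-1)\,d\mu|=\frac{q-p}{q+p}<0.038$, we obtain
\[\big|\sqrt{z_*(z_*-1)}\,G(z_*)\big|\geq1-\frac{0.076}{7.87}-\frac2{7.87\cdot6.87}>0.953.\]
But $|G(z_*)|=2\pi|w(z_*)|$. This gives the contradiction
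\[1.186>\frac{2\pi}B>0.953\,|z_*|^{\frac12-p}|1-z_*|^{\frac12-q}\geq0.953\Big(\frac{15}4\Big)^{1/6}>1.187.\]

Finally, suppose that $|z_*|\leq1$. Then $|1-z_*|\geq1$, and for $0\leq\tau\leq1$,
\[|1-\tau z_*|^2=1-\tau+\tau|1-z_*|^2-\tau(1-\tau)|z_*|^2\geq\tfrac34.\]
Integrating \eqref{hprime} from $0$ to $z_*$ gives $|h(0)|\leq2.2\cdot\frac32\cdot(\frac43)^{1/6}<3.5$. This is impossible, as $|h(0)|=\pi/\sin\pi p>3.6$.
\end{proof}

We can now define the two constants.

\begin{proposition}\label{Thresholds}
There are numbers $p_1,p_2\in(0.31,\frac13)$ such that $\delta(p,p)$ has the sign of $p-p_1$ for $0<p<\frac12$, and $\delta(p,\frac13)$ has the sign of $p-p_2$ for $0<p\leq\frac13$.
\end{proposition}

\noindent We set $\beta_1=p_1-1$ and $\beta_2=p_2-1$.

\begin{proof}
Both $A$ and $g(v)$ increase with $p$ for $v\geq0$, so \eqref{deltasym} is continuous and strictly increasing. At $p=\frac13$ we have $A>0.746$, and $g(\frac32)\geq A-\frac12\cosh^{1/3}\frac32>0$. Using $\cosh^{-1/3}v\geq1-v^2/6$, we get
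\begin{equation}\label{third}
\int_0^{3/2}\frac{g(v)}{\cosh^\kappa v}\,dv\geq\int_0^{3/2}\Big(A-\frac{Av^2}6-\frac v3\Big)dv>0.6>\frac{\psi(\frac12)-\psi(\frac13)}2.
\end{equation}
Hence $\delta(\frac13,\frac13)>0$.

Now let $p\leq0.31$ and $q\in\{p,\frac13\}$, so that $s<0.322$. Since $g(v)\leq A-\kappa v$, the integral in \eqref{deltasym} for the parameters $(s,s)$ is at most $0.728^2/(2\kappa)<0.265/\kappa$. Put $\Delta=\psi(\frac13)-\psi(p)>0.251$. Then
\[\delta(p,p)\leq\frac{0.265}{0.38}-0.584-\frac\Delta2<0.\]
For $q=\frac13$, the concavity of $\psi$ gives $\psi(s)-\psi(p)\geq\Delta/2$. Lemma \ref{Compare} then shows that
\[\delta(p,\tfrac13)\leq\frac{0.265}{0.356}-0.584-\frac{3\Delta}4<0.\]

It remains to prove that $\delta(p,\frac13)$ is strictly increasing on $[0.31,\frac13]$. The point $z_*$ depends smoothly on $p$ and is a critical point of $u$. So $-\partial_p\delta$ is the value at $z=z_*$ of
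\begin{equation}\label{deriv}
\partial_p\big(U(z)-U(0)\big)+\partial_p\big(-2\im\theta(z)\big).
\end{equation}
The first term is the covariance of $\log t$ and $\log|1-z_*/t|$ under $\mu$. The derivative of the latter with respect to $\log t$ is $\re\frac{z_*}{t-z_*}$, which is at most $-\frac12$ because $|z_*|>1$. The first term is therefore at most
\[-\tfrac12\operatorname{Var}(\log t)=-\tfrac12\big(\psi'(p)-\psi'(p+q)\big)\leq-\frac1{2p^2}+\frac1{2(p+q)^2}\leq-\frac3{8p^2}.\]

The second term of \eqref{deriv} is a bounded harmonic function in the lower half-plane. It vanishes on $[0,1]$. At $1+t$ it equals $-2\sin\pi q\,\partial_p\tilde\lambda$, which is negative. At $-t$ it equals
\[-2\,\partial_p(\lambda\sin\pi p)=\frac{2\pi\sin\pi p}B\int_0^t\tau^{p-1}(1+\tau)^{q-1}(-\log\tau-c)\,d\tau,\]
where $c=\pi\cot\pi p+\psi(p+q)-\psi(p)$. The integral is at most $e^{-pc}/p^2$, and $pc\geq\pi p\cot\pi p+\frac q{p+q}>1.1$. The factor in front is less than $1.03$. By the maximum principle, the second term is less than $0.35/p^2$ everywhere. Hence $\partial_p\delta>0$.
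\end{proof}

The next lemma supplies the contour for Theorem \ref{Existence}.

\begin{lemma}\label{Ellipse}
Suppose that one of the following holds:
\begin{itemize}
\item[(A)] $\frac13\leq p=q<\frac12$ and $a=\sinh^2\frac34=0.676\ldots$;
\item[(B)] $0.31\leq p\leq q\leq\frac13$, $\delta(p,q)\geq0$ and $z_*\in\mathcal E_a$.
\end{itemize}
Then $u\leq U(0)$ on $\mathcal E_a$.
\end{lemma}

\begin{proof}
In case (B) let $z_0=z_*$. In case (A) let $z_0$ be the point with $\phi=\frac\pi2$ and $v=\frac32$. In both cases $u(z_0)\leq U(0)$; in case (A) this follows from \eqref{middle}, \eqref{third} and monotonicity in $p$. It suffices to show that $u$ is largest on $\mathcal E_a$ at $z_0$.

Let $\phi_0$ be the coordinate of $z_0$, and write $E(\phi)=z^{\frac12-p}(1-z)^{\frac12-q}$ on $\mathcal E_a$. Then $dL/d\phi=h/(BE)$ and $dh/d\phi=-\kappa BE$, so
\[\frac{du}{d\phi}=\re\frac{h(z_0)}{BE(\phi)}-\kappa\int_{\phi_0}^\phi\re\frac{E(y)}{E(\phi)}\,dy.\]
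The argument of $E$ stays in an interval of length $\pi\kappa<\frac\pi2$, so the integrand is positive. In case (B) the first term is zero. In case (A), $h(z_0)$ is a positive multiple of $-i$, and $\arg E(\phi)=\kappa\arg\sin(\phi-iv)$ has the sign of $\phi-\frac\pi2$. The first term then has the sign of $\phi_0-\phi$. In both cases $du/d\phi$ has this sign as well.
\end{proof}

When $q=\frac13$, the contour can be moved away from the endpoint $1$.

\begin{lemma}\label{Detour}
Let $q=\frac13$ and $0<t_0<1$. Let $f$ be a real rational function with no pole in $|z-1|\leq t_0$. Then
\[\Big|\frac1\pi\im\int_1^{1+t_0}e^{nL(z-i0)}f(z)\,dz\Big|\leq t_0\,e^{nu(1+t_0-i0)}\max_{|z-1|=t_0}|f(z)|.\]
\end{lemma}

\begin{proof}
In the upper half-plane let $L_1=L-(\sqrt3+i)\theta$. This function is real on $(0,1)$. Since $\theta(1+t+i0)=e^{-\pi i/3}\tilde\lambda$ and $\theta(-t+i0)=\pi-e^{\pi ip}\lambda$, we have
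\begin{align*}
L_1(1+t+i0)&=U(1+t)-\sqrt3\,\tilde\lambda+i\tilde\lambda=L(1+t-i0),\\
\im L_1(-t+i0)&=2\lambda\sin(\pi p+\tfrac\pi6).
\end{align*}
It follows that $\im((z-1)L_1'(z))\geq0$ on $\mathbb R\setminus\{0,1\}$. This harmonic function is bounded near $1$ and $\infty$, and is $O(|z|^{p-1})$ near $0$. By the Phragm\'en--Lindel\"of principle it is nonnegative in the upper half-plane. Hence $\re L_1$ does not increase along the upper semicircle from $1+t_0$ to $1-t_0$.

Now deform $[1,1+t_0]$ into the segment from $1$ to $1-t_0$, followed by this semicircle in reverse. The integral over the segment is real, and the semicircle gives the stated bound.
\end{proof}

Finally, we bound the amplitude of the cosine from below.

\begin{lemma}\label{Amplitude}
On $[0,1]$, the function $U$ is concave in the variable $m=\mu([0,x])$, and
\[U(x)-U(0)\geq\pi\cot(\pi q)\,m(1-m).\]
\end{lemma}

\begin{proof}
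We have $dU/dm=\re h$ and $d^2U/dm^2=-\kappa B^2x^{1-2p}(1-x)^{1-2q}$. Let $f(m)$ be the left side of the inequality minus the right side. Then $f(0)=0$ and $f(1)\geq0$, while \eqref{hends} gives $f'(0)\geq0$ and $f'(1)=0$. Moreover, $f$ is convex on an initial and on a final interval, and concave between them. The boundary conditions give $f\geq0$ on the two outer intervals, and concavity gives $f\geq0$ on the middle one.
\end{proof}

\section{Proof of Theorem \texorpdfstring{\ref{Existence}}{1.2}}

The case $p=q=\frac12$ is the classical Gauss--Chebyshev formula, and we leave $p<q=\frac12$ to the end. By Proposition \ref{Thresholds}, every other point of $\mathcal S$ falls under Lemma \ref{Ellipse}, with $\frac12<a<\frac32$. Define $x_j\in[0,1]$ by $\mu([0,x_j])=j/n$. It suffices to prove that
\begin{equation}\label{signs}
(-1)^{n-j}F_n(x_j)>0\qquad(0\leq j\leq n).
\end{equation}
The zeros of $F_2$ are one standard deviation away from the mean of $\mu$, and the median is strictly closer. So \eqref{signs} holds for $n=2$, $j=1$, and we may assume that $n\geq3$ whenever $0<j<n$.

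Put $\rho=e^{U(0)}$. We have $\cos n\theta(x_j)=(-1)^{n-j}$. For $0<j<n$ we also have $j(n-j)/n\geq\frac23$, so Lemma \ref{Amplitude} gives
\begin{equation}\label{amp}
e^{nU(x_j)}\geq\rho^n\exp\Big(\frac{2\pi}3\cot\pi q\Big).
\end{equation}

In \eqref{main}, let $\mathcal C$ run along the lower edge from $1$ to $1+a$, then along $\mathcal E_a$, and then along the lower edge from $-a$ to $0$. Denote the three contributions by $I_1$, $I_{\mathcal E}$ and $I_0$. By \eqref{edge} and \eqref{edge1},
\begin{align*}
I_0(x)&=\frac{(-1)^n}\pi\int_0^ae^{nu(-t-i0)}\sin(2n\lambda\cos\pi p)\,\frac{dt}{t+x},\\
I_1(x)&=\frac1\pi\int_0^ae^{nu(1+t-i0)}\sin(2n\tilde\lambda\cos\pi q)\,\frac{dt}{t+1-x}.
\end{align*}
In this form \eqref{main} extends to $x=0$ and $x=1$ by dominated convergence. By Lemma \ref{Ellipse} and unimodality, $u\leq U(0)$ in $I_0$ and $u\leq U(1)$ in $I_1$.

Applying the Cauchy--Schwarz inequality and Parseval's identity to \eqref{cheb}, we obtain
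\[|I_{\mathcal E}(x)|\leq K\rho^n,\qquad K=\Big(1+\frac4{e^{2v}-1}\Big)^{1/2}.\]
Here $K<1.15$ for $a\geq\frac12$, and $K<1.06$ for $a\geq1$. Treating $a\leq1$ and $a\geq1$ separately, we find that
\begin{equation}\label{Mbound}
M:=K+\frac1\pi\log\big(4a(1+a)\big)<1.93.
\end{equation}

The denominators in $I_0$ and $I_1$ are small when $x$ is near an endpoint. The following lemma controls this uniformly in $n$.

\begin{lemma}\label{Decay}
Let $0<b\leq a$, and suppose that
\[\gamma:=\frac{4\sin\pi p}{\eta(0)+\eta(b)}-1>0.\]
For $0<j<n$, the part of $I_0(x_j)$ with $t\leq b$ is at most $\rho^n/(\pi\gamma j)$ in absolute value. Likewise, the part of $I_1(x_j)$ with $t\leq b$ is at most $e^{nU(1)}/(\pi\tilde\gamma(n-j))$, provided that the number $\tilde\gamma$ formed from $q$ and $\tilde\eta$ is positive.
\end{lemma}

\begin{proof}
The derivative $d\eta/d\lambda$ is a positive multiple of $t^{1-2p}(1+t)^{1-2q}$, so $\eta$ is increasing and convex in $\lambda$. For $t\leq b$ this gives $V\leq\frac12(\eta(0)+\eta(b))\lambda$. By \eqref{edge}, $u(-t-i0)-U(0)\leq-\gamma V(t)$. Also
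\[V(t)=\int\log\Big(1+\frac t\tau\Big)d\mu(\tau)\geq\frac jn\log\Big(1+\frac t{x_j}\Big).\]
The integral is therefore at most
\[\frac{\rho^n}\pi\int_0^\infty\Big(1+\frac t{x_j}\Big)^{-\gamma j}\frac{dt}{t+x_j}=\frac{\rho^n}{\pi\gamma j}.\]
The proof for $I_1$ is the same.
\end{proof}

To apply the lemma we use the following consequence of \eqref{eta}:
\begin{equation}\label{etabound}
\eta(b)-\eta(0)\leq\frac{\kappa B}\pi\cdot\frac{b^{1-p}}{1-p}.
\end{equation}
Take $b=\frac14$. In case (B) the right side is less than $0.417$, and $\sin\pi p>0.82708$. In case (A) we have $B<5.3$, the right side is less than $0.563$, and $\sin\pi p\geq\sqrt3/2$. In both cases,
\begin{equation}\label{quarter}
\eta(\tfrac14)<2\sin\pi p,\qquad\frac1{\pi\gamma}<1.91.
\end{equation}
The same bounds hold on the right cut, with $q$ in place of $p$.

We now consider the endpoints. By \eqref{quarter}, $u(-t-i0)$ decreases on $[0,\frac14]$. The function $t\lambda'(t)$ increases there, because $p/\kappa>\frac14$. In the variable $\lambda$, the part of $(-1)^nI_0(0)$ with $t\leq\frac14$ is thus the integral of $\sin(2n\lambda\cos\pi p)$, starting at $0$, against a positive decreasing function. Such an integral is nonnegative. The same argument applies to $I_1(1)$, so
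\begin{equation}\label{ends}
(-1)^nI_0(0)\geq-\frac{\rho^n}\pi\log4a,\qquad I_1(1)\geq-\frac{e^{nU(1)}}\pi\log4a.
\end{equation}
Since $|I_0(1)|\leq\frac1\pi\rho^n\log(1+a)$ and $\rho\leq e^{U(1)}$, we get
\[F_n(1)\geq(2-M)e^{nU(1)}>0.\]
This is \eqref{signs} for $j=n$. For the other values of $j$ we treat the segments separately.

\subsection*{Case 1: \texorpdfstring{$p=q$}{p = q}}
Symmetry gives \eqref{signs} for $j=0$. Let $0<j<n$, so that $\frac1j+\frac1{n-j}\leq\frac32$. We use Lemma \ref{Decay} for $t\leq b$, and the bound $u\leq U(0)$ for $t\geq b$. At $x=x_j$ this gives
\[\frac{|I_0|+|I_1|+|I_{\mathcal E}|}{\rho^n}\leq\frac3{2\pi\gamma}+K+\frac1\pi\log\frac{a+x}{b+x}+\frac1\pi\log\frac{a+1-x}{b+1-x}.\]
The right side is convex in $x$ and symmetric about $\frac12$, so it is largest at $x=0$.

For $p\leq0.37$ we take $b=\frac14$, and the right side is at most $\frac32\cdot1.91+M$. For $p\geq0.37$ we are in case (A), and we take $b=a$. The logarithms then vanish, and \eqref{etabound} gives $\eta(a)-\eta(0)\leq\frac{5.3\kappa}\pi\cdot2\sqrt a<2.78\kappa$. The table compares the resulting bounds with \eqref{amp}.
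\[
\begin{array}{c|c|c|c|c}
\text{range of }p&b&\gamma&\text{error}/\rho^n&2e^{nU(x_j)}/\rho^n\\\hline
{[p_1,0.37]}&1/4&>0.166&<4.80&>4.9\\
{[0.37,0.43]}&a&>0.264&<2.96&>3.1\\
{[0.43,0.5)}&a&>0.6&<1.95&>2
\end{array}
\]
In each range the cosine term is larger than the error, which proves \eqref{signs}.

\subsection*{Case 2: \texorpdfstring{$p<q=\frac13$}{p < q = 1/3}}
Here $0<U(1)-U(0)<0.252$. On the right cut we take $b=\frac1{27}$. From \eqref{ranges} and the analogue of \eqref{etabound},
\[\tilde\eta(b)<1.272,\qquad\frac1{\pi\tilde\gamma}<0.75,\qquad\tilde\lambda(b)\geq\frac\pi B\cdot\frac{27}{28}>0.52.\]
As in the proof of Lemma \ref{Decay},
\[U(1)-u(1+b-i0)\geq\Big(\sqrt3-\frac{\tilde\eta(0)+\tilde\eta(b)}2\Big)\tilde\lambda(b)>0.26.\]
By unimodality, $u(1+t-i0)\leq U(0)$ for $\frac1{27}\leq t\leq a$.

First let $x\leq\frac12$. Lemma \ref{Detour} with $t_0=\frac1{27}$ gives
\[\frac{|I_1(x)|}{\rho^n}\leq\frac1{26-27x}+\frac1\pi\log\frac{1+a-x}{1-x}.\]
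Together with \eqref{Mbound} and \eqref{ends}, this shows that
\[(-1)^nF_n(0)\geq\Big(2-M-\frac1{26}\Big)\rho^n>0.\]
For $0<x_j\leq\frac12$ we use \eqref{quarter} on the left cut. The total error is at most
\[\Big(1.91+\frac{\log6}\pi+1.15+0.08+\frac{\log4}\pi\Big)\rho^n<4.2\rho^n.\]
By \eqref{amp} we have $e^{nU(x_j)}>3.35\rho^n$, so \eqref{signs} holds.

Now let $\frac12<x_j<1$. Lemma \ref{Compare} gives $U(\frac12)>U(0)+0.584>U(1)$, so $U(x_j)\geq U(1)$ by the concavity in Lemma \ref{Amplitude}. By Lemma \ref{Decay}, the part of $I_1(x_j)$ with $t\leq\frac1{27}$ is at most $0.75\,e^{nU(x_j)}/(n-j)$. The rest of the error is at most
\[\Big(\frac{1.91}j+\frac1\pi\log\frac83+1.15+\frac1\pi\log\frac{81}2\Big)\rho^n<\Big(\frac{1.91}j+2.65\Big)\rho^n.\]
It is therefore enough to check that
\[3.35\Big(2-\frac{0.75}{n-j}\Big)>\frac{1.91}j+2.65.\]
If $j\geq2$, the left side exceeds $4.1$ and the right side is below $3.7$. If $j=1$, then $n-j\geq2$, so the left side exceeds $5.4$ while the right side is $4.56$.

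\subsection*{Case 3: \texorpdfstring{$p<q=\frac12$}{p < q = 1/2}}
The map $t\mapsto4t(1-t)$ sends the measure with parameters $(p,p)$ to the measure with parameters $(p,\frac12)$. By Case 1, the first measure has a formula of degree $2n$ with $2n$ nodes. These nodes are symmetric about $\frac12$, and one lies inside each of the $2n$ consecutive intervals of mass $\frac1{2n}$. The images of the $n$ nodes in $(0,\frac12)$ give a formula of degree $n$ for the second measure, with one node inside each of the $n$ consecutive intervals of mass $\frac1n$. \hfill$\qed$

\section{Proof of Theorem \texorpdfstring{\ref{Nonexistence}}{1.3}}

For $q>\frac12$ the argument is Bernstein's. If an equal-weight formula with $n$ real nodes has degree $2k-1$, then $\frac1n$ is at most each of the two extreme weights of the $k$-point Gauss formula. This is proved in \cite{Ber37}; see \cite{Gau75,Pel11} for general measures. For $\mu$, the Gauss weight nearest to $1$ is $O(k^{-2q})$ \cite[\S15.3]{Sze75}. Taking $k=\lfloor\frac{n-r+1}2\rfloor$ gives a contradiction for large $n$.

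For $q\leq\frac12$ we compare an upper and a lower bound for the node polynomial. Real nodes force the following upper bound.

\begin{lemma}\label{Upper}
Suppose that, for $n$ in an infinite set, $\mu$ has an equal-weight formula of degree $n-r$ with $n$ real nodes. Let $P_n$ be the monic polynomial whose zeros are these nodes. Then for every real $y$,
\[\limsup\frac1n\log|P_n(y)|\leq U(y).\]
\end{lemma}

\begin{proof}
Let $\mu_n$ be the normalized counting measure of the nodes. Each moment of $\mu_n$ eventually equals that of $\mu$. Hence $\int f\,d\mu_n\to\int f\,d\mu$ for every continuous $f$ of at most linear growth on $\mathbb R$. Apply this to $f(t)=\max(\log|y-t|,-N)$, and let $N\to\infty$.
\end{proof}

The lower bound comes from the integral in \eqref{main}.

\begin{proposition}\label{Lower}
Let $q<\frac12$, $(\alpha,\beta)\notin\mathcal S$ and $r\geq0$. There are a finite set $Y\subset(0,1)$ and a number $c>\max_YU$ such that
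\[\max_{y\in Y}|F_n(y)+R(y)|\geq e^{nc}\]
for all large $n$ and all polynomials $R$ of degree less than $r$.
\end{proposition}

\begin{proof}
If $q\in\{p,\frac13\}$, then $\sigma>U(0)$ by Proposition \ref{Thresholds}. If $q\neq p$, then $U(1)>U(0)$. So one of the following holds:
\begin{itemize}
\item[(1)] $\sigma>U(0)$, and either $\sigma\geq U(1)$ or $q=\frac13$;
\item[(2)] $U(1)>\max(\sigma,U(0))$ and $q\neq\frac13$.
\end{itemize}
Choose $c>U(0)$, with $c<\sigma$ in case (1) and $c<U(1)$ in case (2).

Let $\mathcal C$ run from $1$ along the right boundary curve to the path of Lemma \ref{Pass}, then along that path, and then along the left boundary curve to $0$. We may assume that $\mathcal C$ meets $[0,1]$ in finitely many points. By unimodality, on each boundary piece $u$ is largest at an end.

Choose distinct points $y_0,\dots,y_{r+1}$ of $(0,1)$, not on $\mathcal C$ and so close to $0$ that $U(y_i)<c$. Let $Y$ be the set of these points, and let $\Pi(z)$ be either $\prod_{i=0}^r(z-y_i)$ or $\prod_{i=1}^{r+1}(z-y_i)$. The divided difference at the zeros of $\Pi$ annihilates $R$, and sends $x\mapsto(z-x)^{-1}$ to $1/\Pi(z)$. By \eqref{main}, it sends $F_n+R$ to
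\begin{equation}\label{divided}
\frac1\pi\im\int_{\mathcal C}\frac{e^{nL(z)}}{\Pi(z)}\,dz+O(e^{nc}).
\end{equation}
It suffices to show that the larger of the two absolute values of \eqref{divided}, divided by $e^{nc}$, tends to infinity.

We first examine the initial piece of $\mathcal C$ when $\sigma\leq U(1)$. Its far end satisfies $u<U(1)$. Hence it lies on the lower edge, and $\tilde\eta(0)<2\sin\pi q$, which means that $q>\frac14$. Since $\tilde V\sim\tilde\lambda/\sin\pi q$ as $t\to0$, equation \eqref{edge1} gives
\begin{equation}\label{local}
L(1+t-i0)=U(1)+Ce^{2\pi iq}t^q(1+o(1))
\end{equation}
with $C>0$. As $\cos2\pi q<0$, there is $C'>0$ such that $u\leq U(1)-C't^q$ on the whole initial piece.

\emph{Case} (1). We claim that the initial piece contributes $o(n^{-1/2}e^{n\sigma})$ to \eqref{divided}. This is clear if $\sigma>U(1)$. If $\sigma=U(1)$, the bound just given shows that the contribution is $O(n^{-1/q}e^{n\sigma})$.

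If $\sigma<U(1)$, then $q=\frac13$ and $\kappa B>1.766$, so
\[\tilde\eta(1)\geq\frac2{\sqrt3}+\frac{1.766}\pi\cdot2^{-1/3}\cdot\frac32>\sqrt3.\]
The minimum of $u$ on the right boundary curve is therefore attained at $1+t_0-i0$ with $0<t_0<1$, and this minimum is less than $\sigma$. We may assume that all $y_i<1-t_0$. By Lemma \ref{Detour}, the segment $[1,1+t_0]$ contributes exponentially less than $e^{n\sigma}$. Between $1+t_0$ and the far end of the initial piece we have $u<\sigma$. This proves the claim.

On the rest of $\mathcal C$, the function $u$ has a strict maximum at the nondegenerate saddle point $z_*$. By Laplace's method, \eqref{divided} equals
\[n^{-1/2}e^{n\sigma}\Big(\im\frac{C_*e^{in\im L(z_*)}}{\Pi(z_*)}+o(1)\Big),\]
where $C_*\neq0$ does not depend on $n$ or $\Pi$. The two values of $\Pi(z_*)$ have ratio $(z_*-y_0)/(z_*-y_{r+1})$, which is not real because $z_*$ is not real. So the larger of the two imaginary parts, in absolute value, is bounded away from zero. Since $c<\sigma$, this case is complete.

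\emph{Case} (2). Now $u<U(1)$ at every point of $\mathcal C$ other than $1$. We substitute $t=n^{-1/q}\tau$ and use \eqref{local} with dominated convergence. Since
\[\int_0^\infty\exp\big(Ce^{2\pi iq}\tau^q\big)\,d\tau=\Gamma\Big(1+\frac1q\Big)C^{-1/q}e^{\pi i/q},\]
the expression \eqref{divided} equals
\[(Cn)^{-1/q}e^{nU(1)}\Big(\frac{\Gamma(1+1/q)}{\pi\,\Pi(1)}\sin\frac\pi q+o(1)\Big).\]
We have $2<\frac1q<4$ and $\frac1q\neq3$, so the sine is not zero. Since $c<U(1)$, this case is complete as well.
\end{proof}

Suppose now that $(\alpha,\beta)\notin\mathcal S$, and that polynomials $P_n$ as in Lemma \ref{Upper} exist for infinitely many $n$. If $q<\frac12$, then $P_n-F_n$ has degree less than $r$ by \eqref{faber}. Proposition \ref{Lower} then contradicts Lemma \ref{Upper}.

The remaining case is $q=\frac12$ and $p<p_1$. Let $\hat U$ and $\hat F_{2n}$ refer to the parameters $(p,p)$, and put
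\[\hat P_{2n}(z)=(-4)^{-n}P_n\big(4z(1-z)\big).\]
The zeros of this monic polynomial need not be real. They are symmetric about $\frac12$, and they give an equal-weight formula of degree $2n-2r$ for the parameters $(p,p)$. By \eqref{faber}, $\deg(\hat P_{2n}-\hat F_{2n})<2r$. Since $U(4y(1-y))=\log4+2\hat U(y)$, Lemma \ref{Upper} gives
\[\limsup\frac1{2n}\log|\hat P_{2n}(y)|\leq\hat U(y)\]
for all real $y$. This contradicts Proposition \ref{Lower} for the parameters $(p,p)$, with $2r$ in place of $r$. \hfill$\qed$

\end{document}
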